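\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\wre}{\textrm{ wr }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A Gap in Subgroup Distortion for Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a finitely generated subgroup of an arbitrary finitely generated metabelian group has polynomially bounded distortion. If the group is an extension of an abelian group by an abelian group of rank $d$, then every distortion function is either bounded by a polynomial or lies between $2^{l^{1/d}}$ and $2^l$, and an algebraic criterion separates the two cases. Intermediate distortion does occur: for each $d\ge 3$ we give an example with distortion between $2^{l^{1/d}}$ and $2^{l^{1/(d-1)}}$. We also characterize the finitely generated metabelian groups in which all distortion functions are polynomially bounded.
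\end{abstract}

\section{Introduction}

Gromov \cite{gromov} proposed to compare a finitely generated group $G$ with a finitely generated subgroup $H$ by means of the distortion function
$$\Delta_H^G(l)=\max\{|h|_H : h\in H,\ |h|_G\le l\},$$
where $|\cdot|_G$ and $|\cdot|_H$ are word lengths. We write $f\preceq g$ if $f(l)\le Cg(Cl)$ for some $C$ and all $l\ge1$, and $f\approx g$ if $f\preceq g\preceq f$. A change of finite generating sets preserves the class of $\Delta_H^G$.

Davis and Olshanskii \cite{DO} proved that distortion in $A\wre\Z$ is always polynomial when $A$ is finitely generated abelian. The degree is governed by the roots of modulus one of certain polynomials. Their aim was to understand distortion in metabelian groups, and they asked what happens when the acting group has higher rank.

Both polynomial and exponential behavior are known among metabelian groups. Distortion in nilpotent groups is polynomially bounded \cite{osin}. On the other hand, $BS(1,2)$ has an exponentially distorted cyclic subgroup, and Cleary \cite{cleary} showed that $\Z\wre\Z$ is at least exponentially distorted in Baumslag's group. Some embeddings of groups of finite rank are analyzed in \cite{CMP}, and Wang \cite{wang2} related distortion in wreath products to relative Dehn functions. We know of no earlier dichotomy for the whole class, and of no earlier metabelian example with intermediate distortion.

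For solvable groups in general there is no dichotomy. Exponential distortion appears already in $\Z\wre(\Z\wre\Z)$ \cite{riley}, and in free solvable groups there may be no recursive bound \cite{umirbaev}. Moreover, every superadditive function is equivalent to the distortion of a cyclic subgroup in a finitely generated solvable group \cite{OO,DO2}.

Here we treat all finitely generated metabelian groups. The role of the roots of modulus one is taken over by the following notion.

\begin{defn}
Let $M$ be an abelian normal subgroup of $G$. A homomorphism from $M$ to the additive group $\C$ is \emph{$G$-neutral} if its conjugates under $G$ span a finite-dimensional space on which all eigenvalues of all elements of $G$ have modulus one.
\end{defn}

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group with an abelian normal subgroup $M$ such that $G/M$ is abelian of torsion-free rank $d\ge1$. Let $H\le G$ be finitely generated.
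\begin{enumerate}
\item We have $\Delta_H^G(l)\preceq 2^l$.
\item If every $H$-neutral homomorphism $H\cap M\to\C$ extends to a $G$-neutral homomorphism $M\to\C$, then for some $m\in\mathbb N$
$$\Delta_H^G(l)\preceq l^m.$$
\item Otherwise
$$\Delta_H^G(l)\succeq 2^{l^{1/d}}.$$
\end{enumerate}
\end{theorem}

Thus functions such as $l^{\log l}$ are not distortion functions in any finitely generated metabelian group. Taking $d=1$ gives a sharper alternative.

\begin{cor}
In a finitely generated abelian-by-cyclic group, every distortion function is either polynomially bounded or equivalent to $2^l$.
\end{cor}

This alternative fails for $d\ge3$, and the exponent $1/d$ in Theorem \ref{main} is close to the best possible. The next result is proved in Section \ref{sinter}.

\begin{theorem}\label{inter}
For every $d\ge3$ there are a finitely generated metabelian group $G=M\rtimes\Z^d$ and a subgroup $H\cong\Z\wre\Z^{d-1}$ such that
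$$2^{l^{1/d}}\preceq\Delta_H^G(l)\preceq 2^{l^{1/(d-1)}}.$$
\end{theorem}

We can also say exactly how far the polynomial behavior found in \cite{DO} extends. Put $Q=G/M$. The associated primes of the $\C Q$-module $M\otimes\C$ define finitely many irreducible subvarieties of $\Hom(Q,\C^*)$, which we call the \emph{associated varieties}. A \emph{unitary coset} is a translate of a connected algebraic subgroup of $\Hom(Q,\C^*)$ by a character whose values have modulus one.

\begin{theorem}\label{cosets}
Let $G$ and $M$ be as in Theorem \ref{main}. All finitely generated subgroups of $G$ have polynomially bounded distortion if and only if all associated varieties are unitary cosets.
\end{theorem}

\begin{rem}
For $BS(1,2)$ the associated variety is the point $2$, and for Baumslag's group it is the line $t=1+x$. Neither is a unitary coset. For the groups $\Z^k\wre\Z^k$ in the question of \cite{DO}, it is the whole character torus. We do not determine the best exponent $m$ in Theorem \ref{main}, nor the exact function in Theorem \ref{inter}.
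\end{rem}

Part (1) of Theorem \ref{main} is a short argument with Gr\"obner bases, which Wang \cite{wang1} used earlier to bound Dehn functions of metabelian groups. For the other parts we work with complex Laurent polynomials and return to integers by rounding coefficients, a device taken from \cite{DO}. Most of the work lies in Part (2). In Section \ref{sdiv} we express division with polynomial bounds as the flatness of a module. In Section \ref{sprop} we show that bounds for functions descend along dominant maps onto normal varieties. Section \ref{smod} combines these facts, using differential operators in the manner of Ehrenpreis and Palamodov \cite{pal}.

\section{Background and Preliminaries}

The letters $C$ and $c$ denote large and small positive constants. They depend only on the fixed data and may change from one occurrence to the next. We write $\B(z,r)$ for an open Euclidean ball.

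\subsection{Metabelian Groups and Modules}\label{setup}

In the situation of Theorem \ref{main}, put
$$Q=G/M,\qquad P=HM/M,\qquad N=H\cap M.$$
Then $M$ is a finitely generated $\Z Q$-module and $N$ is a finitely generated $\Z P$-module \cite{hall}.

Choose free abelian subgroups $P_1\le P$ and $P_2\le Q$ so that $P_1$ has finite index in $P$ and $P_1\oplus P_2$ has finite index in $Q$. Replace $H$ by the preimage of $P_1$ in $H$, and $G$ by the preimage of $P_1\oplus P_2$. This does not affect $M$, $N$, $d$, the neutral homomorphisms, or the class of $\Delta_H^G$. So we assume that $Q$ has a basis $x_1,\dots,x_e,t_1,\dots,t_{d-e}$ in which the $x_i$ form a basis of $P$. Put
$$S=\C P=\C[x^{\pm1}],\qquad R=\C Q=S[t^{\pm1}],$$
and $M_\C=M\otimes\C$, $N_\C=N\otimes\C$. Unitary characters of $P$ and $Q$ are points of the compact tori $\T^e\subset(\C^*)^e$ and $\T^d\subset(\C^*)^d$.

Fix module generators of $M$ and of $N$. A \emph{representative} of an element is a vector of coefficients expressing it in these generators. Let $B$ and $B_0$ be integral matrices presenting $M$ and $N$ as cokernels. Let $A$ be an integral matrix whose columns represent the generators of $N$ in $M$.

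For a vector $f$ of Laurent polynomials, $\deg f$ is the largest absolute value of an exponent, and $\|f\|$ is the sum of the moduli of the coefficients. Every coefficient is bounded by $\sup_{\T^d}|f|$. In the other direction,
\begin{equation}\label{tube}
|f(z)|\le C\|f\|\qquad\text{if }\dist(z,\T^d)\le 1/(\deg f+2).
\end{equation}

\subsection{Faithful Pairs}

A \emph{pair} $(X,Y)$ consists of a finitely generated $R$-module $Y$ and a finitely generated $S$-submodule $X$. A \emph{subpair} is a pair $(X',Y')$ of submodules $X'\subset X$, $Y'\subset Y$. Let $\OO_z$ be the ring of holomorphic germs at a point $z$, and $\hO_z$ its completion. Both are flat over the corresponding Laurent polynomial ring.

\begin{defn}
A pair $(X,Y)$ is \emph{analytically faithful} if for every $\psi\in\T^e$ the natural map
$$X\otimes_S\OO_\psi\longrightarrow\prod_{\chi\in\{\psi\}\times\T^{d-e}}Y\otimes_R\OO_\chi$$
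is injective. It is \emph{formally faithful} if the same holds with $\hO$ in place of $\OO$.
\end{defn}

\begin{lemma}\label{dual}
\begin{enumerate}
\item The hypothesis of Theorem \ref{main} Part (2) holds if and only if $(N_\C,M_\C)$ is formally faithful.
\item A formally faithful pair is analytically faithful. Both properties pass to subpairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak m_\chi$ be the maximal ideal of $\chi$, and let $M_\chi^*$ be the space of linear forms on $M_\C$ which vanish on $\mathfrak m_\chi^kM_\C$ for some $k$. Decomposition into generalized eigenspaces shows that the $G$-neutral homomorphisms form the space $\bigoplus_{\chi\in\T^d}M^*_\chi$. Similarly the $H$-neutral ones form $\bigoplus_{\psi\in\T^e}N^*_\psi$. So the hypothesis says that for each $\psi$ the restriction map
$$\bigoplus_{\chi\in\{\psi\}\times\T^{d-e}}M^*_\chi\to N^*_\psi$$
is onto. The quotients $M_\C/\mathfrak m_\chi^kM_\C$ have finite dimension, so the dual space of $M_\chi^*$ is $M_\C\otimes\hO_\chi$, and likewise for $N$. Dualizing gives (1). Statement (2) follows from Krull's intersection theorem and flatness.
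\end{proof}

\subsection{Facts from Analysis and Geometry}

We use the following published results.

\begin{lemma}[{\cite[Proposition 7.6.5]{hor}}]\label{hor}
Let $F$ be a matrix of polynomials on $\C^k$ and $\Omega$ a neighborhood of $0$. There are a neighborhood $\Omega'$ of $0$ and a constant $C$ with the following property. For every $z\in\C^k$ and every holomorphic vector $u$ on $z+\Omega$, there is a holomorphic vector $v$ on $z+\Omega'$ with $Fv=Fu$ and
$$\sup_{z+\Omega'}|v|\le C(1+|z|)^C\sup_{z+\Omega}|Fu|.$$
\end{lemma}

\begin{lemma}[Tur\'an; see \cite{naz}]\label{turan}
For every arc $I\subset\T$ there is $C_0\ge1$ such that $\|g\|\le C_0^k\sup_I|g|$ for all Laurent polynomials $g$ in one variable with at most $k$ terms.
\end{lemma}

\begin{lemma}[Zariski; see {\cite[\S10]{abh}}]\label{zar}
Let $\phi:V\to W$ be a dominant morphism of irreducible complex varieties, with $W$ normal. For each $z\in V$, the map of completed local rings $\hO_{W,\phi(z)}\to\hO_{V,z}$ is injective.
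\end{lemma}

\begin{lemma}[{\cite[Lemme 1.5]{jou}}]\label{jou}
Over every quasi-projective variety there is a torsor under a vector bundle whose total space is affine.
\end{lemma}

We also use two consequences of \cite{serre} and Cartan's Theorem B, valid on a ball. A holomorphic relation among Laurent polynomials is a holomorphic combination of their algebraic relations. A holomorphic function vanishing on the variety of a prime ideal is a holomorphic combination of generators of that ideal. For the Tarski--Seidenberg theorem and the \L ojasiewicz inequality we refer to \cite[Chapter 2]{BCR}.

\section{Estimating Word Length}

\begin{lemma}\label{length}
Let $m\in M$.
\begin{enumerate}
\item If $|m|_G\le l$, then $m$ has an integral representative $f$ with $\deg f\le Cl$ and $\|f\|\le Cl^2$.
\item If $f$ is an integral representative of $m$, then $|m|_G\le C(\|f\|+(\deg f+1)^d)$.
\end{enumerate}
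The same statements hold for $N$ and $H$.
\end{lemma}

\begin{proof}
Generate $G$ by the module generators $a_i$ and by lifts $b_j$ of the basis of $Q$. In a word of length $l$ for $m$, sort the letters $b_j^{\pm1}$ by at most $l^2$ transpositions. Each transposition creates one of finitely many commutators, which lie in $M$. Moving such a commutator, or a letter $a_i^{\pm1}$, to the left end multiplies it by a monomial of degree at most $l$. The remaining sorted word is freely trivial. This proves (1).

For (2), take a word $b$ in the $b_j$, of length at most $C(\deg f+1)^d$, whose prefixes run through all monomials of degree at most $\deg f$. Insert the powers of the $a_i$ prescribed by $f$, and append $b^{-1}$.
\end{proof}

\begin{lemma}\label{grob}
Let $\Bbbk$ be $\Z$ or $\C$. Let $Y$ be a $\Bbbk Q$-module and $X$ a $\Bbbk P$-submodule, each with a fixed finite generating set. Suppose that $m\in X$ has a representative $f$ in $Y$ with $\deg f\le n$, where $n\ge1$. Then $m$ has a representative $v$ in $X$ with
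$$\deg v\le Cn,\qquad \|v\|\le C^n\|f\|.$$
\end{lemma}

\begin{proof}
Regard $x_i,x_i^{-1},t_j,t_j^{-1}$ as independent variables. Over the resulting polynomial ring, take the free module on the two generating sets together. Let $L$ be the kernel of its map to $Y$. Call a monomial of this module \emph{pure} if it involves only the $x_i^{\pm1}$ and a generator of $X$. Treating the generators as further variables, choose a lexicographic order in which the pure monomials are smaller than all others.

Since $\Bbbk$ is a principal ideal domain, $L$ has a finite strong Gr\"obner basis (see \cite{AL}). This means that the leading term of each nonzero element of $L$, including its coefficient, is divisible by the leading term of a basis element. Give the variables the weights $1,D,D^2,\dots$ in increasing order. For large $D$, the leading monomial of each basis element has larger weight than its other monomials. Put
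$$\Big\|\sum c_\mu\mu\Big\|_\Lambda=\sum|c_\mu|\Lambda^{\mathrm{weight}(\mu)}.$$
Fix $\Lambda>1$ so large that, in this norm, the leading term of each basis element outweighs the sum of its other terms. Cancelling a leading term by a multiple of a basis element then increases neither this norm nor the maximal weight.

The element $f$ is congruent modulo $L$ to a combination of pure monomials. So if its leading term is not pure, it is the leading term of an element of $L$ and can be cancelled. After finitely many cancellations only pure monomials remain. The result $v$ has weight at most $Cn$, and $\|v\|\le\|f\|_\Lambda\le\Lambda^{Cn}\|f\|$.
\end{proof}

\begin{rem}\label{inN}
If $h\in H$ and $|h|_G\le l$, then the image of $h$ has length at most $Cl$ in $P$. Hence $h=h'm$ with $|h'|_H\le Cl$, $m\in N$ and $|m|_G\le Cl$. For upper bounds it therefore suffices to consider elements of $N$. In particular, Lemmas \ref{length} and \ref{grob} prove Theorem \ref{main} Part (1).
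\end{rem}

\section{Lower Bounds on Distortion}

We need partitions of unity made of Laurent polynomials. For an integer $\nu\ge1$, let $\kappa_\nu$ be the multiple of
$$\prod_{j=1}^d\Big(\frac{2+z_j+z_j^{-1}}4\Big)^\nu$$
with mean $1$ on $\T^d$. For a measurable set $E\subset\T^d$, let $\theta_E$ be the convolution of its indicator function with $\kappa_\nu$. This is a Laurent polynomial of degree at most $\nu$. It is nonnegative on $\T^d$ and additive in $E$, and $\theta_{\T^d}=1$.

\begin{lemma}\label{part}
Let $E_1,\dots,E_k\subset\T^d$ be disjoint. Suppose that $|g_i|\le b$ on $\T^d$, and $|g_i|\le a$ at the points within $\delta$ of $E_i$. Then on $\T^d$
$$\Big|\sum_i\theta_{E_i}g_i\Big|\le a+b\,(2\nu+1)^d\exp(-\nu\delta^2/4).$$
\end{lemma}

\begin{proof}
On the circle, $(2+z+z^{-1})/4=1-|z-1|^2/4$. The mean of its $\nu$-th power is $4^{-\nu}\binom{2\nu}{\nu}\ge1/(2\nu+1)$. Hence $\kappa_\nu\le(2\nu+1)^d\exp(-\nu\delta^2/4)$ at distance at least $\delta$ from the identity.
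\end{proof}

\begin{prop}\label{lower}
If $(N_\C,M_\C)$ is not analytically faithful, then $\Delta_H^G(l)\succeq2^{l^{1/d}}$.
\end{prop}

\begin{proof}
There are $\psi\in\T^e$ and a vector $v$ of germs at $\psi$ with two properties. Its class in $N_\C\otimes\OO_\psi$ is nonzero, and the equation $Av=Bw$ has a holomorphic solution $w$ near each point of $\{\psi\}\times\T^{d-e}$.

Let $k$ be the least integer such that $v$ is nonzero in $N_\C/\mathfrak m_\psi^kN_\C$. Choose a linear form $\lambda$ on this quotient with $\lambda(v)=1$. By minimality, $\lambda(\theta v)=\theta(\psi)$ for $\theta\in S$. On representatives, $\lambda$ is a fixed combination of derivatives at $\psi$. Together with Lemma \ref{length} this gives
\begin{equation}\label{lam}
|\lambda(f)|\le C(\deg f+1)^k\|f\|,\qquad |\lambda(m)|\le C|m|_H^C\quad(m\in N).
\end{equation}

By compactness, there are finitely many points $\chi_i=(\psi,\tau_i)$, radii $r_i$, and a partition of $\T^{d-e}$ into sets $E_i\subset\B(\tau_i,r_i)$, such that on $\B(\chi_i,8r_i)$ we have $Av=Bw_i$ with $v$ and $w_i$ bounded and holomorphic. Let $v^{(n)}$ and $w_i^{(n)}$ be the Taylor polynomials of order $n$ at $\psi$ and $\chi_i$. By Cauchy's estimates, $Av^{(n)}-Bw_i^{(n)}$ is bounded by $C2^{-n}$ on $\B(\chi_i,4r_i)$ and by $C^n$ on $\T^d$.

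Put $\delta=\min r_i$ and $E=\T^e\cap\B(\psi,\delta)$. Let $\nu$ be a large constant multiple of $n$, and put
$$\theta=\theta_{E\times\T^{d-e}},\qquad v_n=2^n\theta v^{(n)},\qquad w_n=2^n\sum_i\theta_{E\times E_i}w_i^{(n)}.$$
The polynomial $\theta$ does not depend on $t$, so $v_n$ has entries in $S$. Both $v_n$ and $w_n$ have degree at most $Cn$. By Lemma \ref{part}, $Av_n-Bw_n$ is bounded on $\T^d$ independently of $n$, and hence so are its coefficients. Also $\theta(\psi)\to1$, so $\lambda(v_n)=2^n\theta(\psi)\ge2^{n-1}$ for large $n$.

The matrices $A$ and $B$ are integral. Take either the real parts or the imaginary parts of all coefficients of $v_n$ and $w_n$, whichever gives the larger value of $|\lambda|$, and round them to integers. We obtain integral vectors $v_n',w_n'$ of degree at most $Cn$ such that $Av_n'-Bw_n'$ has bounded coefficients and $|\lambda(v_n')|\ge2^{n-2}-n^C$.

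Let $m_n\in N$ be the element represented by $v_n'$. In $M$ it is represented by $Av_n'-Bw_n'$, so $|m_n|_G\le Cn^d$ by Lemma \ref{length}. By \eqref{lam}, $|m_n|_H\ge2^{cn}$ for all large $n$.
\end{proof}

\section{Subgroups of Intermediate Distortion}\label{sinter}

\begin{proof}[Proof of Theorem \ref{inter}]
Put $e=d-1$, and let $Q$ be free abelian on $x_1,\dots,x_e,t$. Define $G=M\rtimes Q$, where
$$M=\Z Q/(t-2)\ \oplus\ \bigoplus_{i=1}^e\Z Q/(t+t^{-1}-x_i-x_i^{-1}-2).$$
Let $u=(1,\dots,1)\in M$ and $H=\langle u,x_1,\dots,x_e\rangle$. The first summand shows that $N=\Z P\,u$ is a free module, so $H\cong\Z\wre\Z^e$.

Take $\psi=(1,\dots,1)\in\T^e$. Neither $t=2$ nor $t+t^{-1}=4$ has a solution of modulus one. Hence $M_\C\otimes\OO_\chi=0$ for all $\chi\in\{\psi\}\times\T$, while $N_\C\otimes\OO_\psi\ne0$. Proposition \ref{lower} gives the lower bound.

Now let $f\in\Z P$ and $|fu|_G\le l$, in the standard generators. Since the extension splits, $fu$ has a representative $(F_0,\dots,F_e)$ in $M$ of degree and norm at most $l$. The identity $f(x)=F_0(x,2)$ shows that $\deg f\le l$ and that \emph{$f$ has at most $l$ terms}.

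Let $I$ be the left half of the unit circle. If $x\in\T^e$ and $x_j\in I$, then $x_j+x_j^{-1}+2=t+t^{-1}$ for some $t\in\T$. Hence $|f(x)|=|F_j(x,t)|\le l$. View the terms of $f$ as points of $\Z^e$. Taking Fourier coefficients in the variables other than $x_j$, we see that the terms on any line parallel to the $j$-th axis form a polynomial in $x_j$ which is bounded by $l$ on $I$.

Put $k=\lceil l^{1/e}\rceil$ and $b_j=l(3lC_0^k)^j$, with $C_0$ from Lemma \ref{turan}. Let $1\le j\le e$, and suppose that some coefficient has modulus at least $b_j$. We claim that the line through it parallel to the $j$-th axis carries more than $k$ coefficients of modulus at least $b_{j-1}$. If not, delete the smaller terms on that line and apply Lemma \ref{turan} to the rest. This gives $b_j\le C_0^k(l+lb_{j-1})<b_j$, which is absurd.

Suppose that $f$ has a coefficient of modulus at least $b_e$. Applying the claim for $j=e,e-1,\dots,1$ produces more than $k^e\ge l$ distinct terms, a contradiction. Thus $\|f\|\le lb_e\le2^{Cl^{1/e}}$, and Lemma \ref{length} gives the upper bound.
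\end{proof}

\section{Division of Laurent Polynomials}\label{sdiv}

\begin{defn}
A sequence $(f_n)_{n\ge2}$ in $R$ is \emph{admissible} if $\deg f_n\le n^C$ and $\|f_n\|\le2^{n^C}$ for some $C$. It is \emph{moderate} if in addition $\|f_n\|\le n^C$ for some $C$. These sequences form $R$-algebras $\EE_R\supset\PP_R$. We denote the quotient $R$-module by $\Phi_R=\EE_R/\PP_R$.
\end{defn}

The same terms apply to vectors. Everything in this section holds equally for $S$, and there is a natural $S$-linear map $\Phi_S\to\Phi_R$. Changing finitely many terms of a sequence does not change its class, so we always take $n$ large.

\begin{lemma}\label{local}
Let $F$ be a matrix over $R$. For $\chi\in\T^d$, $0<\delta<1/2$ and a holomorphic vector $u$ on $\B(\chi,\delta)$, there is a holomorphic vector $v$ on $\B(\chi,c\delta)$ with
$$Fv=Fu,\qquad \sup|v|\le\delta^{-C}\sup_{\B(\chi,\delta)}|Fu|.$$
The constants depend only on $F$.
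\end{lemma}

\begin{proof}
After multiplication by a monomial, $F$ is polynomial, say of total degree at most $k$. Apply Lemma \ref{hor} to the polynomial matrix $s^kF(\zeta/s)$ on $\C^{d+1}$, to the vector $u(\zeta/s)$, and to the point $(\chi/\delta,1/\delta)$. For a small fixed $\Omega$, the map $(\zeta,s)\mapsto\zeta/s$ sends the translate of $\Omega$ into $\B(\chi,\delta)$. If $\tilde v$ is the resulting solution, take $v(z)=\tilde v(z/\delta,1/\delta)$.
\end{proof}

\begin{lemma}\label{patch}
Let $F$ be a matrix over $R$ and $(f_n)$ an admissible sequence of vectors. Suppose that for all large $n$ and all $\chi\in\T^d$ there is a holomorphic vector $w$ on $\B(\chi,n^{-C})$ with $|f_n-Fw|\le n^C$. Then $(f_n-Fw_n)$ is moderate for some admissible $(w_n)$.
\end{lemma}

\begin{proof}
By \eqref{tube}, after shrinking the balls we have $|Fw|\le2^{n^C}$. By Lemma \ref{local} we may assume that $|w|\le2^{n^C}$ on $\B(\chi,4\delta)$, where $\delta$ is a fixed negative power of $n$. Replace $w$ by its Taylor polynomial $w_\chi$, of order a sufficiently high power of $n$. Then $|f_n-Fw_\chi|$ is at most $n^C$ on $\B(\chi,2\delta)$ and at most $2^{n^C}$ on $\T^d$.

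Partition $\T^d$ into finitely many sets $E_i\subset\B(\chi_i,\delta)$. Put $w_n=\sum\theta_{E_i}w_{\chi_i}$, where $\nu$ is a still higher power of $n$. This sequence is admissible. By Lemma \ref{part},
$$|f_n-Fw_n|=\Big|\sum\theta_{E_i}(f_n-Fw_{\chi_i})\Big|\le n^C\quad\text{on }\T^d.$$
Since the degree is polynomially bounded, so is the norm.
\end{proof}

\begin{prop}\label{flat}
The $R$-module $\Phi_R$ is flat.
\end{prop}

\begin{proof}
Let $F$ be a row over $R$, and let the columns of $F_1$ generate its module of relations. Suppose that $(f_n)$ is admissible and $(Ff_n)$ is moderate. By the equational criterion for flatness, it suffices to find an admissible $(w_n)$ such that $(f_n-F_1w_n)$ is moderate.

By \eqref{tube} and Lemma \ref{local}, on each ball $\B(\chi,n^{-C})$ there is a holomorphic $v$ with $Fv=Ff_n$ and $|v|\le n^C$. Then $f_n-v=F_1w$ for a holomorphic $w$, and $|f_n-F_1w|\le n^C$. Now apply Lemma \ref{patch}.
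\end{proof}

\begin{lemma}\label{ext}
Let $\p\subset S$ be a prime ideal with variety $W$, and let $f=(f_n)\in\EE_S$. If $|f_n|\le n^C$ at all points of $W$ within $n^{-C}$ of $\T^e$, then $f\in\PP_S+\p\EE_S$.
\end{lemma}

\begin{proof}
The case $\p=0$ is clear, so let $k=\dim W<e$. By Proposition \ref{flat}, $\Phi_S/\p\Phi_S$ is torsion-free over $S/\p$. It therefore suffices to prove the assertion for $bf$, with some $b\in S\setminus\p$.

Let $\overline W$ be the closure of $W$ in $\C^e$. Choose linear coordinates $(z',z_{k+1},\dots,z_e)$ so that $z':\overline W\to\C^k$ is finite and $z_e$ generates $\C(W)$ over $\C(z')$. Let $p_j(z',T)\in\C[z',T]$ be the monic minimal polynomial of $z_j$, and put $b=(\partial p_e/\partial T)(z',z_e)\notin\p$. Outside a hypersurface in $\C^k$, the map $z'$ is an unramified covering whose sheets are separated by $z_e$.

Let $\psi\in\T^e$, and let $\delta$ be a sufficiently small fixed power of $1/n$. For each $j>k$ choose $r_j\in[\delta/2,\delta]$ so that the circle $|T-\psi_j|=r_j$ has distance at least $c\delta$ from the roots of $p_j(\psi',T)$. Then $|p_j(\psi',T)|\ge\delta^C$ on that circle. So for a larger constant $C'$, the polynomial $p_j(z',T)$ has no root on the circle when $|z'-\psi'|<\delta^{C'}$. On the domain
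$$\Pi=\{z: |z'-\psi'|<\delta^{C'},\ |z_j-\psi_j|<r_j\text{ for }j>k\}$$
define
$$g(z)=\sum_{y\in W\cap\Pi,\ y'=z'}f_n(y)\,\frac{p_e(z',z_e)}{z_e-y_e}.$$
No sheet crosses the chosen circles, so $g$ is holomorphic off the hypersurface. Each fraction is a polynomial in $z_e$ with bounded coefficients, so $|g|\le n^C$. Hence $g$ extends holomorphically to $\Pi$.

We have $g=bf_n$ on a dense subset of $W\cap\Pi$, and so on all of it. Thus on a ball $\B(\psi,n^{-C})$ we can write $bf_n-g=Fw$, where $F$ is a row of generators of $\p$ and $w$ is holomorphic. The constants do not depend on $\psi$, and Lemma \ref{patch} applies.
\end{proof}

\section{Propagation of Bounds}\label{sprop}

A bound for a function near a point of a variety $V$ may control it only on a thin region of a variety $W$ dominated by $V$. We show that such a bound spreads to a full neighborhood when $W$ is normal. Related statements about convergence and orders of vanishing are due to Gabrielov \cite{gab} and Izumi \cite{izumi}, with a uniform version in \cite{ABM}. The maximum principle on exceptional curves is used in a similar spirit in \cite{BCRo}.

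For a subset $\Sigma$ of a closed subvariety of affine space, $\Sigma_\delta$ denotes its open $\delta$-neighborhood in that variety.

\begin{prop}\label{prop}
Let $\phi:V\to W$ be a dominant morphism of irreducible affine complex varieties, with $W$ normal. Let $g\ne0$ be a regular function on $V$, and let $\Sigma\subset V$ be compact and semialgebraic. There is $C$ such that for all sufficiently small $\delta>0$ and all regular functions $f$ on $W$,
$$\sup_{\phi(\Sigma)_{\delta^C}}|f|\le\delta^{-C}\sup_{\Sigma_\delta}|g\cdot(f\circ\phi)|.$$
\end{prop}

\begin{proof}
We may assume that $V\subset\C^k$ has positive dimension. Let $\pi:\widetilde W\to W$ be a projective resolution of singularities. Its fibers are connected because $W$ is normal.

Take an affine torsor over $\widetilde W$ as in Lemma \ref{jou}, and let $J$ be its product with $\C^k$. Thus $J$ is a smooth closed subvariety of some $\C^m$, with projections $\rho:J\to\widetilde W$ and $\pr:J\to\C^k$. A torsor under a vector bundle on an affine variety has a section. So every morphism from an affine variety to $\widetilde W$ lifts to $J$.

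Since $J$ is affine, its tangent bundle has an algebraic complement in $J\times\C^m$. The map $(j,\xi)\mapsto j+\xi$ on this complement is biholomorphic on a semialgebraic neighborhood of the zero section. Therefore $\rho$ extends to a semialgebraic holomorphic submersion $\rho:U\to\widetilde W$, where $U\supset J$ is open in $\C^m$.

Call an algebraic subset of $\C^m$ a \emph{$D$-curve} if it has pure dimension one and is defined by polynomials of degree at most $D$. For an open set $\Omega\subset\widetilde W$, let $h_D(\Omega)$ be the union of $\Omega$ and all sets $\rho(\Gamma\cap\overline\B)$, where $\Gamma$ is a $D$-curve and $\B$ is a ball such that
$$\Gamma\cap\overline\B\subset U,\qquad \rho(\Gamma\cap\partial\B)\subset\Omega.$$
This operation has the following properties.
\begin{itemize}
\item The set $h_D(\Omega)$ is open, because $\Gamma$ and $\B$ may be translated together by a small vector and $\rho$ is an open map.
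\item A holomorphic function on $\widetilde W$ has the same supremum of modulus on $h_D(\Omega)$ as on $\Omega$, by the maximum principle.
\item It commutes with increasing unions, because $\Gamma\cap\partial\B$ is compact.
\item It takes semialgebraic families to semialgebraic families, by the Tarski--Seidenberg theorem.
\end{itemize}

Choose a smooth dense Zariski open set $V^0\subset V$ on which $g$ has no zeros and $\phi$ is a submersion into the locus over which $\pi$ is an isomorphism. For $\eta\ge0$ define the open set
$$\Omega(\delta,\eta)=\pi^{-1}\phi\big(\{z\in V^0\cap\Sigma_\delta:|g(z)|>\eta\}\big).$$

\emph{Step 1. For some $D$, the set $h_D(\Omega(\delta,0))$ meets $\pi^{-1}\phi(z)$ for all $z\in\Sigma$ and $\delta>0$.}

Let $Z$ be the closure of the irreducible variety
$$Z^0=\{j\in J:\pr(j)\in V^0,\ \pi\rho(j)=\phi(\pr(j))\}.$$
Since $\pi$ is proper and the torsor has local sections, $\pr(Z)=V$. Choose $j\in Z$ over $z$. A generic linear section of $Z$ through $j$, of the appropriate codimension, is a curve $\Gamma$ with $\Gamma\setminus Z^0$ finite. It is a $D$-curve, where $D$ depends only on $Z$. For a small ball $\B$ centered at $j$ we have $\rho(\Gamma\cap\partial\B)\subset\Omega(\delta,0)$. So $\rho(j)$ is the required point.

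\emph{Step 2. For some $D$, if an open set $\Omega$ meets a fiber of $\pi$, then the iterate $h_D^D(\Omega)$ contains that fiber.}

Write $p\to_Dq$ if $p=q$, or if there is a $D$-curve $\Gamma\subset J$ such that $q\in\rho(\Gamma)$ and $\rho(j)$ tends to $p$ as $j$ tends to infinity on $\Gamma$. Taking a large ball shows that $p\in\Omega$ and $p\to_Dq$ imply $q\in h_D(\Omega)$.

Suppose that $p\ne q$ lie on an irreducible projective curve in $\widetilde W$. Remove one point over $p$ from its normalization. The remaining curve is affine, so it lifts to $J$. The lift is nonconstant and hence has a pole at the removed point. Its image is a closed curve which shows that $p\to_Dq$ for some $D$.

Let $Z_D\subset\widetilde W\times_W\widetilde W$ be the set of pairs joined by a chain of $D$ arrows $\to_D$. Any two points of a fiber are joined by a chain of projective curves, so these increasing sets exhaust $\widetilde W\times_W\widetilde W$. They are constructible. Indeed, the $D$-curves form a constructible family, the limit condition concerns the projective closure of the graph of $\rho|_\Gamma$, and fiberwise Zariski closure preserves constructibility. A complex variety which is the union of an increasing sequence of constructible sets equals one of them, by Baire's theorem and Noetherian induction. This proves Step 2.

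\emph{Step 3.} Fix $D$ large enough for both steps. Then $h_D^{D+1}(\Omega(\delta,0))$ contains the compact set $\pi^{-1}\phi(\Sigma)$. Since $h_D$ commutes with increasing unions and $\pi$ is proper, for each $\delta>0$ the inclusion
$$\pi^{-1}\big(\phi(\Sigma)_\eta\big)\subset h_D^{D+1}(\Omega(\delta,\eta))$$
holds for some $\eta>0$. It remains true when $\eta$ decreases. The supremum of the suitable $\eta\le1$ is a positive semialgebraic function of $\delta$, so it exceeds $\delta^C$ for small $\delta$. Thus the inclusion holds with $\eta=\delta^C$.

On $\Omega(\delta,\eta)$ we have $|f\circ\pi|\le\eta^{-1}\sup_{\Sigma_\delta}|g\cdot(f\circ\phi)|$. The operation $h_D$ preserves this bound, which completes the proof.
\end{proof}

\section{Upper Bounds on Distortion}\label{smod}

\subsection{Elementary Pairs}

Call a pair $(X,Y)$ \emph{elementary} if $X\cong(S/\p)^r$ for a prime ideal $\p$ and some $r\ge1$, and $Y=RX$.

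\begin{lemma}\label{dev}
Let $\Phi$ be a flat $S$-module, and let $\Phi\to\Psi_i$ be $S$-linear maps to flat $R$-modules. If $X\otimes_S\Phi\to\prod_iY\otimes_R\Psi_i$ is not injective for a pair $(X,Y)$, then it is not injective for some elementary subpair.
\end{lemma}

\begin{proof}
Since $S$ is Noetherian, the kernel contains an element $\xi$ whose annihilator is a prime $\p$. Let $X[\p]$ be the submodule of $X$ annihilated by $\p$. By flatness, $\xi\in X[\p]\otimes\Phi$. Choose a free $S/\p$-submodule $X'\subset X[\p]$ of maximal rank, and $s\notin\p$ with $sX[\p]\subset X'$. Then $0\ne s\xi\in X'\otimes\Phi$. Its image in $RX'\otimes\Psi_i$ is zero, because this module embeds in $Y\otimes\Psi_i$.
\end{proof}

Fix an elementary pair. Using the basis of $X$, write $Y=R^r/L$. Let $W\subset(\C^*)^e$ be the variety of $\p$. For a field $K\supset\C(W)$, put $Y_K=Y\otimes_SK$. This is a finitely generated $K[t^{\pm1}]$-module containing $K^r$.

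Fix a finite extension $K$ of $\C(W)$ over which all associated primes of $Y_{\overline{\C(W)}}$ are defined. Then the associated primes $\q_1,\dots,\q_s$ of $Y_K$ remain prime under every extension of $K$. Let $S'$ be the integral closure of $S/\p$ in $K$. It is the coordinate ring of a normal variety $W'$, finite over $W$.

Let $V_i\subset W'\times(\C^*)^{d-e}$ be the variety of $\q_i\cap S'[t^{\pm1}]$. It is irreducible and dominates $W'$. Put
$$U_i=\ker\big(K^r\to(Y_K)_{\q_i}\big).$$
A module embeds in the product of its localizations at the associated primes, so $\bigcap_{i=1}^sU_i=0$.

A point of $W'$ or $V_i$ is \emph{unitary} if it lies over $\T^e$ or $\T^d$, respectively. For a unitary point $y\in W'$, let $I(y)$ be the set of those $i$ for which $V_i$ has a unitary point over $y$.

\begin{defn}
The elementary pair is \emph{covered} if $\bigcap_{i\in I(y)}U_i=0$ for every unitary point $y\in W'$. An empty intersection means $K^r$.
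\end{defn}

\begin{lemma}\label{cov}
An analytically faithful elementary pair is covered.
\end{lemma}

\begin{proof}
Suppose that the condition fails at a point $y$ lying over $\psi\in\T^e$. Choose a nonzero $u\in(S')^r$ in $\bigcap_{i\in I(y)}U_i$. The minimal primes over the annihilator of $u$ in $Y_K$ are among the $\q_j$. For each of them $u\notin U_j$, and so $j\notin I(y)$. Hence for every $\tau\in\T^{d-e}$ there is $h\in S'[t^{\pm1}]$ with
$$h(y,\tau)\ne0,\qquad hu=0\ \text{ in }Y_K.$$
The kernel of $Y\otimes_SS'\to Y_K$ is finitely generated over $S'[t^{\pm1}]$, so a single nonzero element of $S'$ annihilates it. After multiplying $u$ by this element, the equations $hu=0$ hold in $Y\otimes_SS'$.

The ring $S'\otimes_S\OO_\psi$ is the product of the analytic local rings of $W'$ at the points over $\psi$. Let $\epsilon$ be the idempotent belonging to $y$. Then $\epsilon u$ is a nonzero element of $S'\otimes_S(X\otimes_S\OO_\psi)$. For $\chi=(\psi,\tau)$, the corresponding $h$ is invertible in the local ring $\epsilon(S'\otimes_S\OO_\chi)$. So $\epsilon u$ maps to zero in $S'\otimes_S(Y\otimes_R\OO_\chi)$.

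Finally, $S'$ is finitely generated and torsion-free over $S/\p$, so it embeds in some $(S/\p)^k$. By flatness of $\OO_\psi$, one of the $k$ coordinate maps sends $\epsilon u$ to a nonzero element of $X\otimes\OO_\psi$. This element maps to zero in $Y\otimes\OO_\chi$ for all $\chi\in\{\psi\}\times\T^{d-e}$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{oper}
Let $\lambda$ be a linear form on $K^r$ with coefficients in $S'$ which vanishes on $U_i$. There are a nonzero $g\in\C[V_i]$ and an operator
$$\mathcal D:R^r\to\C[V_i],\qquad \mathcal Df=\sum_\alpha c_\alpha\,\partial_t^\alpha f,$$
with finitely many rows $c_\alpha$ over $\C[V_i]$, such that $\mathcal D(L)=0$ and $\mathcal Dv=g\lambda(v)$ for all $v\in S^r$.
\end{lemma}

\begin{proof}
Let $F=\C(V_i)\supset K$, and let $\tau$ be the image of the tuple $t$ in $F$. The maximal ideal $\mathfrak n=(t-\tau)$ of $F[t^{\pm1}]$ contains $\q_i$.

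Let $\overline Y$ be the image of $Y_K$ in $(Y_K)_{\q_i}$. Its associated primes are the $\q_j$ contained in $\q_i$. By flat base change \cite[Theorem 23.2]{mat} and the choice of $K$, the associated primes of $\overline Y_F=\overline Y\otimes_KF$ are the extensions of these ideals. They all lie in $\mathfrak n$. So $\overline Y_F$ embeds in its localization at $\mathfrak n$, and $\bigcap_k\mathfrak n^k\overline Y_F=0$.

The finite-dimensional subspace $(K^r/U_i)\otimes_KF$ therefore embeds in $\overline Y_F/\mathfrak n^k\overline Y_F$ for some $k$. Extend $\lambda$ to an $F$-linear form on this quotient, and pull it back to $F[t^{\pm1}]^r$. The result vanishes on $L$. By Taylor's formula it has the form
$$f\mapsto\sum_{|\alpha|<k}c'_\alpha(\partial_t^\alpha f)(\tau),\qquad c'_0=\lambda.$$
Multiply it by a common denominator $g\in\C[V_i]$ of the $c'_\alpha$.
\end{proof}

\begin{lemma}\label{inj}
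Let $(X,Y)$ be a covered elementary pair.
\begin{enumerate}
\item The map $X\otimes_S\Phi_S\to Y\otimes_R\Phi_R$ is injective.
\item The pair is formally faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$ choose a finite set $\Lambda_i$ of linear forms over $S'$ with common kernel $U_i$. If $y\in W'$ is unitary, then $\bigcup_{i\in I(y)}\Lambda_i$ spans the dual of $K^r$. There are finitely many sets $I(y)$, and each nonzero element of $S'$ divides a nonzero element of $S/\p$. Clearing denominators, we find $a\in S\setminus\p$ with the following property.

\medskip
$(*)$ For every unitary $y$, each coordinate form multiplied by $a$ is an $S'$-linear combination of forms in $\bigcup_{i\in I(y)}\Lambda_i$. The coefficients depend only on $I(y)$.
\medskip

(1) Represent an element of the kernel by an admissible sequence $v_n\in S^r$. There is a moderate sequence $f_n\in R^r$ with $v_n-f_n\in L$. For $\lambda\in\Lambda_i$, Lemma \ref{oper} gives
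$$g\lambda(v_n)=\mathcal Df_n\quad\text{on }V_i.$$
The set $\Sigma_i$ of unitary points of $V_i$ is compact and semialgebraic. Derivatives of a moderate sequence are moderate, so by \eqref{tube} the right side is bounded by $n^C$ within $n^{-C}$ of $\Sigma_i$. Apply Proposition \ref{prop} to $V_i\to W'$. It gives $|\lambda(v_n)|\le n^C$ within $n^{-C}$ of every unitary $y$ with $i\in I(y)$.

By $(*)$, we have $|av_n|\le n^C$ within $n^{-C}$ of every unitary point of $W'$. The map $W'\to W$ is finite and surjective. By the \L ojasiewicz inequality, for large $C'$ and $n$ every point of $W$ within $n^{-C'}$ of $\T^e$ has a preimage within $n^{-C}$ of a unitary point. So Lemma \ref{ext} shows that $(av_n)$ represents zero in $X\otimes\Phi_S$. This module is torsion-free over $S/\p$ by Proposition \ref{flat}. Hence $(v_n)$ represents zero.

(2) Let $\psi\in\T^e$, and suppose that $v\in\hO_\psi^{\,r}$ lies in $L\hO_\chi$ for all $\chi\in\{\psi\}\times\T^{d-e}$. Let $y\in W'$ lie over $\psi$. Take $i\in I(y)$, $\lambda\in\Lambda_i$, and a unitary point $z\in V_i$ over $y$, with image $\chi\in\T^d$.

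The operator $\mathcal D$ extends continuously to a map $\hO_\chi^{\,r}\to\hO_{V_i,z}$ which vanishes on $L\hO_\chi$. Thus $g\lambda(v)=0$ in $\hO_{V_i,z}$, where $g$ is not a zero divisor. By Lemma \ref{zar}, $\lambda(v)=0$ in $\hO_{W',y}$. By $(*)$, $av$ vanishes over $\hO_{W',y}$, and hence so does $v$. Since $(S/\p)\otimes\hO_\psi$ embeds in $S'\otimes\hO_\psi=\prod_y\hO_{W',y}$, the class of $v$ in $X\otimes\hO_\psi$ is zero.
\end{proof}

\subsection{Return to Word Length}

\begin{prop}\label{upper}
Suppose that every elementary subpair of $(N_\C,M_\C)$ is covered. Then $(N_\C,M_\C)$ is formally faithful, and $\Delta_H^G$ is polynomially bounded.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{dev} and \ref{inj}. Together with Proposition \ref{flat}, the same lemmas show that
\begin{equation}\label{iota}
N_\C\otimes_S\Phi_S\to M_\C\otimes_R\Phi_R\quad\text{is injective.}
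\end{equation}

For each $n\ge2$, choose $m_n\in N$ with $|m_n|_G\le n$ and $|m_n|_H$ as large as possible. By Lemma \ref{length}, these elements have a moderate sequence $(f_n)$ of integral representatives in $M$. By Lemma \ref{grob}, they have an admissible sequence $(v_n)$ of integral representatives in $N$.

The vectors $Av_n-f_n$ lie in the image of $B$. Apply Lemma \ref{grob}, with $Q$ in place of $P$, to this submodule of a free module. It gives $Av_n-f_n=Bu_n$ with $(u_n)$ admissible. So the class of $(v_n)$ lies in the kernel of the map \eqref{iota}, and is therefore zero. This means that $(v_n-B_0w_n)$ is moderate for some admissible sequence $(w_n)$ over $S$.

Replace the coefficients of $w_n$ by their real parts. This does not increase $\|v_n-B_0w_n\|$. Then round them to integers, which changes that norm by at most $C(\deg w_n+1)^e$. We obtain a moderate sequence of integral representatives of the $m_n$ in $N$. By Lemma \ref{length}, $|m_n|_H\le n^C$. Remark \ref{inN} completes the proof.
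\end{proof}

\section{Completion of the Proofs of Theorems \ref{main} and \ref{cosets}}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) was proved in Remark \ref{inN}. By Lemma \ref{dual}, Lemma \ref{cov} and Proposition \ref{upper}, the following conditions are equivalent:
\begin{itemize}
\item every $H$-neutral homomorphism extends to a $G$-neutral one;
\item the pair $(N_\C,M_\C)$ is formally faithful;
\item this pair is analytically faithful;
\item all its elementary subpairs are covered.
\end{itemize}
If they hold, Proposition \ref{upper} gives Part (2). If they fail, Proposition \ref{lower} gives Part (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cosets}]
Passing to a subgroup of finite index in $Q$ replaces the associated varieties by their images under a homomorphism with finite kernel. An irreducible variety is a unitary coset if and only if such an image is. So we may use the reductions of Subsection \ref{setup}.

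Suppose first that all associated varieties are unitary cosets. Let $H$ be finitely generated, and let $(X,Y)$ be an elementary subpair of $(N_\C,M_\C)$. Each $\q_i$ contracts to an associated prime of $Y$, and hence of $M_\C$. Let $Z=\chi T_1$ be the corresponding unitary coset. Then $W$ is the image of $Z$, and $V_i$ is an irreducible component of $W'\times_WZ$.

Let $T$ be the identity component of the kernel of $T_1\to(\C^*)^e$. The variety $V_i$ is $T$-invariant, and $Z/T\to W$ is a translate of an isogeny. So the dominant map $V_i\to W'$ has closed image and is onto. Moreover, every $T$-orbit in $Z$ over a unitary point of $W$ contains a unitary point. Thus $I(y)=\{1,\dots,s\}$ for all unitary $y$. The pair is covered, and Proposition \ref{upper} applies.

Conversely, suppose that all distortion functions in $G$ are polynomially bounded. Let $Z$ be an associated variety, of dimension $k$, so that $\C[Z]$ embeds in $M_\C$. Take any direct factor $P$ of $Q$ and any finitely generated $\C P$-submodule $X\subset\C[Z]$. There is a finitely generated subgroup $H$ with image $P$ and $X\subset(H\cap M)_\C$. By Theorem \ref{main} and Lemma \ref{dual}, the pair $(X,\C[Z])$ is formally faithful.

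Parametrize a smooth piece of $Z$ as $\exp\zeta(s)$, where $s$ ranges over a small ball about $0$ in $\C^k$. Let $\Theta_s\subset\C^d$ be the image of the derivative of $\zeta$ at $s$. We claim that
\begin{equation}\label{real}
\zeta(s)+\overline{\zeta(s)}\in\Theta_s\quad\text{for all }s.
\end{equation}
Suppose that this fails at some $s$. Then $\exp\zeta(s)$ is not unitary. Moreover, some real linear map $\ell:\mathbb R^d\to\mathbb R^k$ annihilates $\operatorname{Re}\zeta(s)$ and, after complexification, is bijective on $\Theta_s$. Approximate $\ell$ by a rational map, and let $P\le\Z^d$ consist of the integer points in its row space.

By the inverse function theorem, the restriction map $Z\to\Hom(P,\C^*)$ is dominant, and a nonempty open subset of $\T^k$ consists of images of non-unitary points. This subset is Zariski dense. So it contains a point $\psi$ over a Zariski neighborhood of which the map is finite. Choose $X$ with the same localization at $\psi$ as $\C[Z]$. Then $X\otimes\hO_\psi$ is the product of the completed local rings of $Z$ at all points over $\psi$. The factor belonging to a non-unitary point contradicts formal faithfulness. This proves \eqref{real}.

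Condition \eqref{real} is the vanishing of certain minors, which are power series in $s$ and $\bar s$. These may be treated as independent variables. Hence $\zeta(0)+\overline{\zeta(s)}\in\Theta_0$ for all small $s$. Comparing dimensions, we see that the image of $\zeta$ is open in $\zeta(0)+\Theta_0$. Also $\operatorname{Re}\zeta(0)\in\Theta_0$. Therefore $Z$ is the translate of the Zariski closure of the group $\exp\Theta_0$ by the unitary character $\exp(i\operatorname{Im}\zeta(0))$.
\end{proof}

\end{document}
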